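% Claude. Autonomous unpublished manuscript
\input amstex
\documentstyle{amsppt}
\def\phi{\varphi}
\def\cp{\operatorname{cap}}
\def\dist{\operatorname{dist}}
\def\diam{\operatorname{diam}}
\def\supp{\operatorname{supp}}
\magnification=1200
\NoBlackBoxes

\topmatter
\title
Bergman completeness in the plane: a criterion and examples
\endtitle
\abstract
We characterize Bergman complete plane domains by means of logarithmic capacity. We also show that completeness puts no restriction on the set of boundary points at which the Bergman kernel fails to tend to infinity, and that on a compact polar set the lower limit of the kernel may be any positive lower semicontinuous function.
\endabstract
\endtopmatter

\document

Throughout, $\triangle(a,r):=\{z\in\Bbb C:|z-a|<r\}$, $E:=\triangle(0,1)$, $\lambda_2$ is the area and $\cp$ is the logarithmic capacity. A {\it curve} is a locally Lipschitz map $\sigma$ defined on $[0,1)$. It {\it ends at} $w$ if $\sigma(t)\to w$ as $t\to1$.

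For an open set $\Omega\subset\Bbb C$ with non-polar complement let $L_h^2(\Omega):=L^2(\Omega)\cap\Cal O(\Omega)$, with the norm $\|\cdot\|_\Omega$. Let $k_z\in L_h^2(\Omega)$ represent the evaluation at $z$. The {\it Bergman kernel} is $K_\Omega(z):=\|k_z\|_\Omega^2$, and the {\it Bergman metric} $\beta_\Omega|dz|$ is given by
$$
\beta_\Omega(z)^2:=\frac{\partial^2\log K_\Omega(z)}{\partial z\partial\bar z}
=\frac{\sup\{|f'(z)|^2:f\in L_h^2(\Omega),\ \|f\|_\Omega\le1,\ f(z)=0\}}{K_\Omega(z)}.\tag1
$$
Both functions are positive (see \cite{Jar-Pfl}, \cite{B\l o-Zwo}). If $\Omega$ is bounded, then $K_\Omega\ge1/\lambda_2(\Omega)$ and $\beta_\Omega\ge1/\diam\Omega$. The metric is conformally invariant, so it is also defined for domains of the sphere $\hat{\Bbb C}$ with non-polar complement. A domain is {\it Bergman complete} if this metric is complete.

For a bounded domain $D\subset\Bbb C$ put
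$$
\kappa_D(w):=\liminf_{D\owns z\to w}K_D(z),\quad w\in\partial D,\qquad
N(D):=\{w\in\partial D:\kappa_D(w)<\infty\}.
$$
The function $\kappa_D$ is positive and lower semicontinuous. We shall also consider the condition
$$
\limsup_{D\owns z\to\partial D}\frac{|f(z)|^2}{K_D(z)}<\|f\|_D^2
\quad\text{for all }f\in L_h^2(D),\ f\not\equiv0,\tag S
$$
which expresses the completeness of the Skwarczy\'nski distance. Finally, for an open set $\Omega$, $z\in\Bbb C$, $0<\delta<1$, $0<\eta\le\frac14$ and $n=0,1$ let
$$
\gather
c(z,\delta):=\frac1{-\log\cp(\bar\triangle(z,\delta)\setminus\Omega)},\qquad
\gamma_n(z,\eta):=\int_0^\eta\frac{c(z,\delta)}{\delta^{2n+3}}\,d\delta,\\
\gamma_n(z):=\gamma_n(z,\tfrac14),\qquad\rho_\Omega(z):=\sqrt{1+\gamma_1(z)}.
\endgather
$$
Here $c=0$ if the capacity vanishes. The set to which $c$ and $\gamma_n$ refer will be clear from the context.

The following is known for bounded plane domains:

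-- the points of $N(D)$ are irregular for the Dirichlet problem, so $N(D)$ is polar (see \cite{Ohs}, \cite{Pfl-Zwo~1}),

-- if $N(D)=\emptyset$, then \thetag{S} holds, with the upper limit equal to $0$ (see \cite{Chen~1}), and \thetag{S} implies Bergman completeness (see \cite{Kob}, \cite{B\l o}),

-- Zwonek constructed a Bergman complete domain with $N(D)\ne\emptyset$ (see \cite{Zwo~1}); further examples are among the Zalcman type domains studied in \cite{Juc} and \cite{Wang}; in all of these $N(D)$ is a single point,

-- $\kappa_D(w)=\infty$ if and only if $\gamma_0(z)\to\infty$ as $D\owns z\to w$ (see \cite{Zwo~2}); the integrals $\gamma_n$ were compared with the Bergman kernels of higher order in \cite{Pfl-Zwo~2}.

Chen points out in \cite{Chen~2} that a similar characterization of Bergman completeness is missing. That paper and \cite{Zhe} estimate the Bergman distance under thickness assumptions on the boundary.

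We give such a characterization, with no assumption on the boundary: a bounded domain $D$ is Bergman complete if and only if the metric $\rho_D|dz|$ is complete (Theorem 5, which covers unbounded domains too). At a vertex of an interior triangle this becomes a single integral test (Corollary 6). We characterize \thetag{S} as well (Proposition 8), and it turns out to be strictly stronger than completeness.

Then we determine how far the phenomenon found in \cite{Zwo~1} can go. Every bounded plane domain $G$ contains a Bergman complete domain $D$ with $N(D)=N(G)$. One may even require \thetag{S} and prescribe $\kappa_D$ (Theorem 11). In particular, every positive lower semicontinuous function on a compact polar set occurs as $\kappa_D$ (Corollary 12). The theorem of \cite{Zwo~1} follows on taking $G=E\setminus\{0\}$.

We need a few standard facts. Sobolev functions are taken quasicontinuous, and ``q.e.'' means ``outside a polar set''. For a bounded open set $\Omega$ let $W(\Omega)$ be the closure of $C_0^\infty(\Omega)$ in $W^{1,2}(\Bbb C)$. By the theorem of Havin and Bagby (see \cite{Ada-Hed}, Section 9.1),
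$$
W(\Omega)=\{v\in W^{1,2}(\Bbb C):v=0\text{ q.e. on }\Bbb C\setminus\Omega\}.\tag2
$$
For a compact set $A\subset\bar\triangle(z,R/2)$ let $\Cal C$ be the minimum of $\|\nabla v\|_{\Bbb C}^2$ over $v\in W(\triangle(z,R))$ with $v=1$ q.e. on $A$. Then $2\pi/\Cal C$ is the least Green energy of a probability measure on $A$, and the formula for the Green function of the disc gives
$$
\frac{2\pi}{\log(5R/4)-\log\cp A}\le\Cal C\le\frac{2\pi}{\log(3R/4)-\log\cp A}.\tag3
$$
The Bergman distance $b$ of a bounded domain satisfies (see \cite{Kob}, \cite{B\l o})
$$
b(z,z')\ge\arccos\frac{|\langle k_z,k_{z'}\rangle|}{\|k_z\|\,\|k_{z'}\|}.\tag4
$$
By the monotonicity of capacity, $c(z,\delta)$ increases with $\delta$, and
$$
c(z,\delta)\le\frac{1}{-\log\delta},\qquad c(z',\delta)\le c(z,\delta+|z-z'|).\tag5
$$

In Lemmas 1--4 the set $\Omega$ is open and bounded, but not necessarily connected. For $z\in\Omega$ and $n=0,1$ we write
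$$
\gather
M_n(z):=\sup\{|f^{(n)}(z)|^2:f\in L_h^2(\Omega),\ \|f\|_\Omega\le1\},\qquad h(\zeta):=(\zeta-z)^{-n-1},\\
\Cal A_n(\Omega,z):=\{u\in W^{1,2}_{\text{loc}}(\Bbb C):u=h\text{ q.e. on }\Bbb C\setminus\Omega\}.
\endgather
$$
Thus $M_0=K_\Omega$. The first two lemmas rest on the classical duality used in \cite{Hed}, and the last assertion of Lemma 2 is the argument of \cite{Chen~1}.

\proclaim{Lemma 1} If $u\in\Cal A_n(\Omega,z)$ and $f\in L_h^2(\Omega)$, then
$$
f^{(n)}(z)=\frac1\pi\int_\Omega f\,\bar\partial u\,d\lambda_2,\qquad
\|\nabla u\|_{\Bbb C}=2\|\bar\partial u\|_\Omega.\tag6
$$
The minimum of $\|\bar\partial u\|_\Omega^2$ over $\Cal A_n(\Omega,z)$ equals $\pi^2M_n(z)$. For $n=0$ it is attained at
$$
u_z(\zeta):=\int_\Omega\frac{\overline{k_z(\xi)}}{\zeta-\xi}\,d\lambda_2(\xi).
$$
\endproclaim

\demo{Proof} Take $\chi\in C_0^\infty(\Omega)$ equal to $1$ near $z$. By \thetag2 we have $\Cal A_n(\Omega,z)=(1-\chi)h+W(\Omega)$. For $u=(1-\chi)h$ the first formula is that of Cauchy and Pompeiu, and elements of $W(\Omega)$ contribute nothing to the integral.

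If $u\in W^{1,2}_{\text{loc}}(\Bbb C)$ is holomorphic near $\infty$ and vanishes at $\infty$, then integration by parts gives $\|\partial u\|_{\Bbb C}=\|\bar\partial u\|_{\Bbb C}$, so
$$
\|\nabla u\|_{\Bbb C}=2\|\bar\partial u\|_{\Bbb C}.\tag7
$$
This proves the second formula, because our $u$ satisfies $\bar\partial u=0$ a.e. outside $\Omega$.

By \thetag7 and the Poincar\'e inequality, $\partial W(\Omega)$ is closed in $L^2(\Omega)$. Weyl's lemma therefore gives the orthogonal decomposition
$$
L^2(\Omega)=L_h^2(\Omega)\oplus\partial W(\Omega).\tag8
$$
Hence there is $u\in\Cal A_n(\Omega,z)$ for which $\frac1\pi\overline{\bar\partial u}\in L_h^2(\Omega)$. By \thetag6 this function represents $f\mapsto f^{(n)}(z)$, which proves the assertion on the minimum. For $n=0$ the difference $u-u_z$ is entire and vanishes at $\infty$, so it is zero.
\qed
\enddemo

\proclaim{Lemma 2} Let $\Omega_1\supset\Omega_2\supset\dots\supset\Omega$ be bounded open sets such that $(\bigcap\Omega_m)\setminus\Omega$ is polar. Then $\bigcup L_h^2(\Omega_m)|_\Omega$ is dense in $L_h^2(\Omega)$.

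Consequently, if $z_j\to w\in\partial\Omega$ and $K_\Omega(z_j)\to\infty$, then $|f(z_j)|^2/K_\Omega(z_j)\to0$ for every $f\in L_h^2(\Omega)$.
\endproclaim

\demo{Proof} Let $g\in L_h^2(\Omega)$ be orthogonal to the union, and extend it by zero. By \thetag8, $g=\partial v_m$ with $v_m\in W(\Omega_m)$. The function $v_m-v_1$ is antiholomorphic on $\Bbb C$ and has compact support, so $v_m=v_1$. Now \thetag2 gives $v_1\in W(\Omega)$, and \thetag8 gives $g=0$.

The last assertion is clear if $f$ is bounded near $w$. Such functions are dense (take $\Omega_m:=\Omega\cup\triangle(w,1/m)$), and the functionals $f\mapsto f(z_j)/\sqrt{K_\Omega(z_j)}$ have norm $1$.
\qed
\enddemo

The next estimates are variants of those in \cite{Hed}, \cite{Zwo~2} and \cite{Pfl-Zwo~2}. We need them in a form which loses only a constant factor wherever $\gamma_0$ is bounded. Fix $\chi\in C_0^\infty(E)$ equal to $1$ on $\triangle(0,\frac12)$, and let $\chi_{z,\delta}(\zeta):=\chi((\zeta-z)/\delta)$.

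\proclaim{Lemma 3} Let $z\in\Omega$ and $n=0,1$.

{\rm(a)} There is a constant $C$, depending only on $\diam\Omega$, such that
$$
\gamma_n(z,\eta)\le C\int_{\{|u|>(2\eta)^{-n-1}\}}|\nabla u|^2d\lambda_2,\qquad
u\in\Cal A_n(\Omega,z),\ 0<\eta\le\tfrac14.
$$
In particular, $\gamma_n(z)\le4\pi^2CM_n(z)$.

{\rm(b)} For every $B>0$ there is $\eta_0\in(0,\frac18]$ such that, if $\gamma_0(z)\le B$ and $0<\eta\le\eta_0$, then
$$
\Big|f^{(n)}(z)+\frac1\pi\int_\Omega fh\,\bar\partial\chi_{z,\eta}\,d\lambda_2\Big|
\le C\sqrt{\gamma_n(z,2\eta)}\,\|f\|_\Omega,\qquad f\in L_h^2(\Omega),
$$
with an absolute constant $C$. In particular, $M_n(z)\le C_B(1+\gamma_n(z))$ whenever $\gamma_0(z)\le B$.
\endproclaim

\demo{Proof} Put $\delta_j:=2^{-j}\eta$ and $A_j:=\bar\triangle(z,\delta_j)\setminus\Omega$.

(a) Let $\tau_j:=\delta_j^{-n-1}$ and
$$
v_j:=\min\Big\{1,\frac{(|u|-\tau_{j-1})^+}{\tau_j-\tau_{j-1}}\Big\},\qquad j\ge0.
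$$
Then $v_j=1$ q.e. on $A_j$, and $v_j=0$ q.e. outside $\triangle(z,1+\diam\Omega)$. Since $\cp A_j\le\frac14$, \thetag3 gives $c(z,\delta_j)\le C_1\|\nabla v_j\|_{\Bbb C}^2$. As $\tau_j-\tau_{j-1}\ge\tau_j/2$, we obtain
$$
\int_{\delta_{j+1}}^{\delta_j}\frac{c(z,\delta)}{\delta^{2n+3}}\,d\delta
\le4\tau_j^2c(z,\delta_j)\le16C_1\int_{\{\tau_{j-1}<|u|<\tau_j\}}|\nabla u|^2d\lambda_2.
$$
Summing over $j$ proves the inequality. For the last assertion take the minimizer from Lemma 1.

(b) For $\delta\le\frac18$, integration over $[\delta,2\delta]$ shows that $\frac38c(z,\delta)\delta^{-2}\le B$. Hence
$$
\cp(\bar\triangle(z,\delta)\setminus\Omega)\le\exp\Big(-\frac3{8B\delta^2}\Big)\le\delta^2,\qquad\delta\le\eta_0,
$$
where $\eta_0$ depends only on $B$. It follows that $\log\delta_j-\log\cp A_j\ge-\frac12\log\cp A_j$. By \thetag3 there are $v_j\in W(\triangle(z,2\delta_j))$ with $v_j=1$ q.e. on $A_j$ and $\|\nabla v_j\|_{\Bbb C}^2\le4\pi c(z,\delta_j)$. For large $j$ we have $A_j=\emptyset$ and $v_j=0$. Then
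$$
u:=(1-\chi_{z,\eta})h+\sum_{j\ge0}g_j,\qquad\text{where }g_j:=(\chi_{z,\delta_j}-\chi_{z,\delta_{j+1}})v_jh,
$$
belongs to $\Cal A_n(\Omega,z)$. The support of $g_j$ lies in $\{\delta_j/4\le|\zeta-z|\le\delta_j\}$, and no point is in more than three of these annuli. The Poincar\'e inequality $\|v_j\|_{\Bbb C}\le C\delta_j\|\nabla v_j\|_{\Bbb C}$ gives
$$
\|\nabla g_j\|_{\Bbb C}^2\le C\,\frac{c(z,\delta_j)}{\delta_j^{2n+2}}
\le C'\int_{\delta_j}^{2\delta_j}\frac{c(z,\delta)}{\delta^{2n+3}}\,d\delta.
$$
It remains to insert $u$ in \thetag6. The last assertion is obtained with $\eta=\eta_0$.
\qed
\enddemo

The following observation shows that a curve of finite $\rho_\Omega$-length stays in a set on which Lemma 3(b) applies.

\proclaim{Lemma 4} The functions $\gamma_0$ and $\gamma_1$ are locally Lipschitz on $\Omega$. If $\sigma$ is a curve in $\Omega$ with $\int_\sigma\rho_\Omega|dz|<\infty$, then $\gamma_0$ is bounded on $\sigma$.
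\endproclaim

\demo{Proof} Let $z\in\Omega$ and $s:=|z'-z|\le\min\{\frac18,\frac12\dist(z,\partial\Omega)\}$. Then $c(z,\delta)=0$ for $\delta<2s$, and \thetag5 gives
$$
\gamma_n(z')\le\int_{2s}^{1/4+s}\frac{c(z,\delta)\,d\delta}{(\delta-s)^{2n+3}}
\le\gamma_n(z)+Cs\Big(1+\int_0^{1/4}\frac{c(z,\delta)}{\delta^{2n+4}}\,d\delta\Big)
$$
with an absolute constant $C$. The last integral is locally bounded on $\Omega$, which proves the first assertion. For $n=0$ it is at most $\sqrt{\gamma_0(z)\gamma_1(z)}$ by the Schwarz inequality. Therefore
$$
\frac d{dt}\sqrt{1+\gamma_0(\sigma(t))}\le C\rho_\Omega(\sigma(t))|\sigma'(t)|
$$
for almost all $t$, and we integrate.
\qed
\enddemo

We come to the criterion. The hypothesis $\infty\notin\partial D$ in its second part can always be achieved by a M\"obius transformation.

\proclaim{Theorem 5} Let $D\subset\Bbb C$ be a domain with non-polar complement, and let $\sigma$ be a curve in $D$ ending at $w\in\Bbb C\cap\partial D$. Then
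$$
\int_\sigma\beta_D|dz|<\infty\iff\int_\sigma\rho_D|dz|<\infty.
$$
A domain $D\subset\hat{\Bbb C}$ with non-polar complement and $\infty\notin\partial D$ is Bergman complete if and only if
$$
\int_\sigma\Big(1+\int_0^{1/4}\frac{d\delta}{\delta^5(-\log\cp(\bar\triangle(z,\delta)\setminus D))}\Big)^{1/2}|dz|=\infty
$$
for every curve $\sigma$ in $D\cap\Bbb C$ ending at a point of $\partial D$.
\endproclaim

\demo{Proof} We first prove the equivalence for a bounded open set $\Omega$ in place of $D$.

If $\int_\sigma\rho_\Omega|dz|<\infty$, then Lemmas 4 and 3(b) give $M_1\le C\rho_\Omega^2$ on $\sigma$. Since $\beta_\Omega^2\le\lambda_2(\Omega)M_1$ by \thetag1, the Bergman length of $\sigma$ is finite.

Conversely, let the Bergman length be finite. Choose a tail of $\sigma$ of length at most $\pi/3$, starting at a point $z_0$, and let $f:=k_{z_0}/\|k_{z_0}\|_\Omega$. By \thetag4, applied in the component containing $\sigma$, we have $|f|^2\ge K_\Omega/4$ on this tail. Lemma 2 now shows that $K_\Omega\le B$ on $\sigma$ for some $B<\infty$. If $z$ lies on $\sigma$ and $g\in L_h^2(\Omega)$ has norm $1$, then $\|g-g(z)\|_\Omega\le1+\sqrt{B\lambda_2(\Omega)}$. So \thetag1 gives
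$$
M_1(z)\le B\big(1+\sqrt{B\lambda_2(\Omega)}\big)^2\beta_\Omega(z)^2.
$$
Together with Lemma 3(a) and $\beta_\Omega\ge1/\diam\Omega$, this yields $\rho_\Omega\le C\beta_\Omega$ on $\sigma$.

The general case follows by localization, which is known (see \cite{Nik}) and has the following short proof. Choose $R\in(0,\frac14)$ so small that $D':=D\cup\triangle(w,3R)$ has non-polar complement, and let $\Omega:=D\cap\triangle(w,3R)$. The functions $c(z,\delta)$ of $D$ and of $\Omega$ agree for $|z-w|<R$ and $\delta\le R$. Hence $\rho_D$ and $\rho_\Omega$ are comparable near $w$. We claim that so are $\beta_D$ and $\beta_\Omega$.

All $v\in C_0^\infty(D')$ vanish on a fixed non-polar compact set. The Poincar\'e inequality for such functions (see \cite{Ada-Hed}, Chapter 8) and \thetag7 give $\|v\|_{\triangle(w,3R)}\le C\|\bar\partial v\|_{D'}$. Fix $\tau\in C_0^\infty(\triangle(w,3R))$ equal to $1$ on $\triangle(w,2R)$. Given $f\in L_h^2(\Omega)$, extended by zero, the Hahn--Banach theorem provides $u$ with
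$$
\bar\partial u=f\bar\partial\tau\text{ on }D',\qquad\|u\|_{D'}\le C\|f\|_\Omega.
$$
This $u$ is holomorphic on $\triangle(w,2R)$, so $|u|+|u'|\le C\|f\|_\Omega$ on $\triangle(w,R)$. Since $K_{D'}(w)$ and $\beta_{D'}(w)$ are positive, we may fix $f_1,f_2\in L_h^2(D')$ whose Wronskian does not vanish at $w$. For $z\in D$ near $w$ there are then numbers $a_1,a_2$, bounded by $C\|f\|_\Omega$, such that
$$
F:=\tau f-u+a_1f_1+a_2f_2\in L_h^2(D)
$$
satisfies $F(z)=f(z)$ and $F'(z)=f'(z)$. Moreover, $\|F\|_D\le C\|f\|_\Omega$. Restriction from $D$ to $\Omega$ decreases norms, so both the numerators and the denominators in \thetag1 for $D$ and $\Omega$ are comparable near $w$. This proves the claim and the first part of the theorem.

In the second part, the Bergman metric of $D$ restricts to that of $D\cap\Bbb C$, because a point is removable. The domain is incomplete exactly when some curve of finite Bergman length eventually leaves every compact subset of $D$. Such a curve has a cluster point $w\in\partial D$. By the claim, $\beta_D$ has a positive lower bound near $w$, so the curve ends at $w$. The first part applies to its tail.
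\qed
\enddemo

Call $D$ {\it complete at $w$} if every curve in $D$ ending at $w$ has infinite Bergman length. The following test extends to general domains the criterion of \cite{Juc} for Zalcman type domains.

\proclaim{Corollary 6} Let $D\subset\Bbb C$ be a domain with non-polar complement and let $w\in\Bbb C\cap\partial D$. If
$$
J(w):=\int_0^{1/4}\frac{d\delta}{\delta^2\sqrt{-\log\cp(\bar\triangle(w,\delta)\setminus D)}}=\infty,
$$
then $D$ is complete at $w$. The converse holds if $D$ contains an open triangle with vertex $w$.
\endproclaim

\demo{Proof} For $r=|z-w|\le\frac1{16}$ we get from \thetag5
$$
\gamma_1(z)\ge c(w,r)\int_{2r}^{4r}\delta^{-5}d\delta\ge\frac{c(w,r)}{100r^4}.
$$
Thus a curve ending at $w$ has $\rho_D$-length at least $\frac1{10}\int_0^{r_0}\sqrt{c(w,r)}\,r^{-2}dr$ for some $r_0>0$. This proves the first assertion.

For the converse, let $z_r$ be the point of the bisector of the triangle at distance $r$ from $w$. There are $a,r_0>0$ such that $\dist(z_r,\partial D)\ge ar$ for $r\le r_0$. Then $c(z_r,\delta)=0$ for $\delta<ar$, while $c(z_r,\delta)\le c(w,(1+1/a)\delta)$ for small $\delta\ge ar$. Splitting $\gamma_1(z_r)$ into dyadic pieces and using the subadditivity of the square root, we find
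$$
\rho_D(z_r)\le C\Big(1+\sum_{j\ge3,\ 2^{-j}\ge r}4^j\sqrt{c(w,2^{-j})}\Big).
$$
Hence
$$
\int_0^{r_0}\rho_D(z_r)\,dr\le C\Big(r_0+\sum_{j\ge3}2^j\sqrt{c(w,2^{-j})}\Big)\le C(r_0+2J(w)).\qed
$$
\enddemo

\subheading{Remark 7} The function $\rho_D$ increases when $D$ shrinks. So every component of the intersection of two bounded Bergman complete plane domains is Bergman complete. Next, an $L$-Lipschitz map multiplies capacities by at most $L$. Hence $\rho_{T(D)}\circ T$ and $\rho_D$ are comparable for every bi-Lipschitz homeomorphism $T$ of $\Bbb C$, and such maps preserve the Bergman completeness of bounded domains. Quasiconformal maps do not (see \cite{Wang}).

\bigskip

The same estimates describe the condition \thetag{S}.

\proclaim{Proposition 8} A bounded domain $D\subset\Bbb C$ satisfies \thetag{S} if and only if
$$
\theta(w):=\lim_{\eta\to0}\ \liminf_{D\owns z\to w}\gamma_0(z,\eta)>0\quad\text{for every }w\in\partial D.
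$$
\endproclaim

\demo{Proof} Suppose that \thetag{S} fails. Then there are $f$ of norm $1$ and $z_j\to w\in\partial D$ with $|\langle f,k_{z_j}\rangle|/\|k_{z_j}\|_D\to1$. By Lemma 2 the norms $\|k_{z_j}\|_D$ are bounded. After passing to a subsequence, $k_{z_j}$ therefore converges in norm to a multiple of $f$. By \thetag7 the gradients $\nabla u_{z_j}$ converge in $L^2(\Bbb C)$, so the functions $|\nabla u_{z_j}|^2$ are uniformly integrable.

Up to null sets, the sets $\{|u_{z_j}|>1/(2\eta)\}$ lie in a fixed disc, on which the Cauchy transforms $u_{z_j}$ are bounded in $L^2$. So these sets have area $O(\eta^2)$, uniformly in $j$. Lemma 3(a) gives $\sup_j\gamma_0(z_j,\eta)\to0$ as $\eta\to0$. Thus $\theta(w)=0$.

Conversely, let $\theta(w)=0$. By \thetag5, $c(w,\delta/2)\le c(z,\delta)$ for $\delta\ge2|z-w|$. Hence
$$
\gamma_0(w,\eta/2)\le4\liminf_{D\owns z\to w}\gamma_0(z,\eta),
$$
and so $\gamma_0(w,\eta)\to0$ as $\eta\to0$. Choose $\eta_j\to0$ and $z_j\in D$ with $|z_j-w|<\eta_j$ and $\gamma_0(z_j,\eta_j)\to0$. Using \thetag5 once more, we get
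$$
\gamma_0(z_j,\eta)\le\gamma_0(z_j,\eta_j)+4\gamma_0(w,2\eta),\qquad\eta\le\tfrac18.
$$
In particular, $\gamma_0(z_j)$ is bounded. For fixed $\eta$ the functions $(\zeta-z_j)^{-1}\bar\partial\chi_{z_j,\eta}$ converge in $L^2$. So Lemma 3(b) gives, for all small $\eta$,
$$
\limsup_{j,l\to\infty}\|k_{z_j}-k_{z_l}\|_D\le C\sqrt{\gamma_0(w,4\eta)}.
$$
Thus $k_{z_j}$ converges in norm to some $f$. We have $f\not\equiv0$ because $K_D\ge1/\lambda_2(D)$, and $|f(z_j)|^2/K_D(z_j)\to\|f\|_D^2$. So \thetag{S} fails.
\qed
\enddemo

\subheading{Remark 9} Bergman completeness does not imply \thetag{S}. Consider the Zalcman type domain
$$
Z:=E\setminus\Big(\{0\}\cup\bigcup_{j\ge2}\bar\triangle\big(2^{-j},\exp(-j^24^j)\big)\Big).
$$
The set function $1/(-\log\cp)$ is countably subadditive on Borel subsets of $\bar\triangle(0,\frac14)$ (see \cite{Ran}, Theorem 5.1.4). Therefore $c(0,\delta)$ is comparable to $\delta^2/\log^2\delta$, which gives $J(0)=\infty$ and $\gamma_0(0)<\infty$. At every other boundary point the capacity in question is at least $\delta/4$ for small $\delta$, so $J=\infty$ there too. Hence $Z$ is Bergman complete. But $c(x,\delta)\le c(0,\delta)$ for $-\frac12<x<0$ and $\delta\le\frac14$, so $\theta(0)=0$.

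\bigskip

We turn to the examples. Deleting many very small discs and testing the kernel with simple poles is the idea of \cite{Zwo~1}. Placing the discs on a lattice resembles the homogenization of \cite{Cio-Mur}. Our discs are smaller than the critical ones there: their total capacity tends to zero, and yet they add a prescribed function to the kernel.

\proclaim{Lemma 10} Let $G\subset\Bbb C$ be a bounded domain, let $X\subset G$ have no accumulation point in $G$, and let $U\Subset G$ be open. Let $\phi\ge0$ be a continuous function with compact support in $U$, and let $q>1$. Then one can delete from $G$ finitely many disjoint closed discs contained in $U\setminus X$ so that the remaining domain $G'$ satisfies
$$
K_{G'}\ge q^{-1}(K_G+\phi)\ \text{ on }G',\qquad
K_{G'}\le q(K_G+\phi)\ \text{ on }X\cup(G\setminus U).
$$
The sum of $1/(-\log r)$ over the radii $r$ of these discs may be taken arbitrarily small.
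\endproclaim

\demo{Proof} Let $t>0$ be small and $\ell:=-\log t$. The symbols $O$ and $o$ refer to $t\to0$ and are uniform in $z\in G$. Put
$$
\gather
\Lambda:=\{a\in t\Bbb Z+it\Bbb Z:\phi(a)>0,\ \dist(a,X)\ge t\},\\
c_a:=\frac{t^2\phi(a)}\ell,\qquad r_a:=\exp(-1/c_a),\qquad
G':=G\setminus\bigcup_{a\in\Lambda}\bar\triangle(a,r_a).
\endgather
$$
For small $t$ we have $r_a<t^2$, and the discs $\bar\triangle(a,t^2)$ are disjoint and lie in $U\setminus X$. Also $\sum c_a=O(1/\ell)$, which gives the last assertion.

Let $\Lambda(z):=\{a\in\Lambda:t\le|a-z|\le1/\ell\}$. For $t\le R_1\le R_2$, comparison with integrals gives the following sums over all lattice points with $R_1\le|a-z|\le R_2$:
$$
\sum\frac{t^2}{|a-z|^2}=2\pi\log\frac{R_2}{R_1}+O(1),\qquad\sum\frac{t^2}{|a-z|}=O(R_2).
$$
The function $\phi$ is uniformly continuous. Since $X\cap\bar U$ is finite, the condition $\dist(a,X)\ge t$ excludes only $O(1)$ points. Consequently,
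$$
\gathered
S(z):=\frac1{2\pi}\sum_{a\in\Lambda(z)}\frac{c_a}{|a-z|^2}=\phi(z)+o(1),\\
\sum_{a\in\Lambda,\ |a-z|>1/\ell}\frac{c_a}{|a-z|^2}=o(1),\qquad
\sum_{a\in\Lambda(z)}\frac{c_a}{|a-z|}=O(\ell^{-2}).
\endgathered\tag9
$$
Below, $k_z$ and $u_z$ are those of $G$, and $K:=K_G(z)\ge1/\lambda_2(G)$. On a fixed neighbourhood of $\bar U$ we have $|k_z|\le C\sqrt K$. Using this bound there and the Schwarz inequality elsewhere, we get
$$
|k_z(\zeta)|+\int_G\frac{|k_z(\xi)|}{|\zeta-\xi|}\,d\lambda_2(\xi)\le C\sqrt K,\qquad\zeta\in U,\tag10
$$
where $C$ depends only on $G$ and $U$.

For the lower estimate, let $z\in G'$ and
$$
g(\zeta):=\sum_{a\in\Lambda(z)}\frac{b_a}{\zeta-a},\qquad b_a:=\frac{c_a}{2\pi(\bar z-\bar a)}.
$$
Then $g(z)=S(z)$ and $\sum|b_a|=O(\ell^{-2})$. The integral of $|\zeta-a|^{-2}$ over $G'$ is at most $2\pi/c_a+O(1)$. For $a\ne a'$ the integral of $|\zeta-a|^{-1}|\zeta-a'|^{-1}$ is $O(\ell)$. Hence
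$$
\|g\|_{G'}^2\le\sum_{a\in\Lambda(z)}\frac{2\pi|b_a|^2}{c_a}+O(\ell)\Big(\sum|b_a|\Big)^2=S(z)+o(1).
$$
By \thetag{10}, $|\langle g,k_z\rangle_{G'}|=o(1)\sqrt K$. The test function $k_z+g$ now gives
$$
K_{G'}(z)\ge\frac{(K+S(z))^2}{K+S(z)+o(1)(1+\sqrt K)}=(1+o(1))(K+\phi(z)).
$$

For the upper estimate, let $z\in X\cup(G\setminus U)$. For small $t$, every $a\in\Lambda$ satisfies $|a-z|\ge t$. Define a Lipschitz function $v$ by
$$
v(\zeta):=\min\Big\{1,\frac{\log(t^2/|\zeta-a|)}{\log(t^2/r_a)}\Big\}\quad\text{on }\triangle(a,t^2),\ a\in\Lambda,
$$
and $v:=0$ elsewhere. Its support has area $O(t^2)$, and
$$
\|\bar\partial v\|_{\triangle(a,t^2)}^2=\frac\pi{2\log(t^2/r_a)}=\frac\pi2c_a(1+o(1)).
$$
With $h(\zeta)=1/(\zeta-z)$, the function $u:=(1-v)u_z+vh$ belongs to $\Cal A_0(G',z)$, and on $G$
$$
\bar\partial u=\pi(1-v)\bar k_z+h\,\bar\partial v-u_z\,\bar\partial v.
$$
On $\triangle(a,t^2)$ we have $|h|=(1+O(t))/|a-z|$. So \thetag9 and \thetag{10} give
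$$
\|h\,\bar\partial v\|_G^2=\pi^2\phi(z)+o(1),\qquad
\|u_z\,\bar\partial v\|_G^2=O(1/\ell)K,\qquad
\|k_z\|_{\supp v}^2=O(t^2)K.
$$
The last estimate shows that the scalar product of the first two terms of $\bar\partial u$ is $o(1)\sqrt K$. By Lemma 1,
$$
K_{G'}(z)\le\pi^{-2}\|\bar\partial u\|_G^2\le(1+o(1))(K+\phi(z)).
$$
It remains to take $t$ small enough.
\qed
\enddemo

We can now prescribe the boundary behaviour of the kernel.

\proclaim{Theorem 11} Let $G\subset\Bbb C$ be a bounded domain and let $\mu>1$. Let $\psi:\partial G\to(0,\infty]$ be lower semicontinuous with $\psi\ge\mu\kappa_G$. Then there is a domain $D$, obtained from $G$ by deleting a family of disjoint closed discs which is locally finite in $G$, such that
$$
\kappa_D=\psi\ \text{ on }\partial G,\qquad\kappa_D=\infty\ \text{ on }\partial D\setminus\partial G,
$$
and $D$ satisfies \thetag{S}. In particular, $D$ is Bergman complete.
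\endproclaim

\proclaim{Corollary 12} {\rm(a)} Let $P\subset\Bbb C$ be a non-empty compact set and let $\psi:P\to(0,\infty)$. A bounded Bergman complete domain $D$ with $N(D)=P$ and $\kappa_D=\psi$ on $P$ exists if and only if $P$ is polar and $\psi$ is lower semicontinuous.

{\rm(b)} A set is of the form $N(D)$ with $D$ bounded and Bergman complete if and only if it is an $F_\sigma$ subset of $N(G)$ for some bounded domain $G$. In particular, every set $N(G)$ is of this form.

In both parts $D$ may be required to satisfy \thetag{S}.
\endproclaim

\demo{Proof of Corollary 12} The conditions are necessary, because $N(D)$ is polar and $\kappa_D$ is lower semicontinuous.

For sufficiency in (a), let $G:=\triangle(0,R)\setminus P$ with $R$ large. A compact polar set does not separate the disc and is removable for $L_h^2$. So $G$ is a domain, and $\kappa_G=K_{\triangle(0,R)}\le\frac12\min\psi$ on $P$ for large $R$. Extend $\psi$ by $\infty$ to the circle and apply Theorem 11 with $\mu=2$.

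For (b), write the set as an increasing union of compact sets $N_m$, $m\ge1$. Apply Theorem 11 to $\psi(w):=2\kappa_G(w)+\inf\{m:w\in N_m\}$, where $\inf\emptyset=\infty$.
\qed
\enddemo

\demo{Proof of Theorem 11} We first find a continuous function $\Phi\ge\mu K_G$ on $G$ and a set $X\subset G$ without accumulation points in $G$ such that, for all $w\in\partial G$,
$$
\liminf_{G\owns z\to w}\Phi(z)\ge\psi(w),\qquad
\liminf_{X\owns z\to w}\Phi(z)\le\psi(w)\ \text{ if }\psi(w)<\infty.\tag11
$$
Let $d(z):=\dist(z,\partial G)$. If $\psi\equiv\infty$, take $X:=\emptyset$ and $\Phi:=\max\{\mu K_G,1/d\}$. Otherwise choose a sequence $(w_j,y_j)$ in the set $\{(w,y)\in\partial G\times\Bbb R:y\ge\psi(w)\}$ which has every point of this set as a cluster point. Since $y_j\ge\mu\kappa_G(w_j)$, there are distinct points $x_j\in G$ with
$$
|x_j-w_j|<1/j,\qquad\mu K_G(x_j)<y_j+1/j.
$$
Let $X:=\{x_j\}$. Take disjoint discs $B_j\Subset G\cap\triangle(w_j,1/j)$ centred at $x_j$, and continuous functions $\tau_j:G\to[0,1]$ supported in $B_j$ with $\tau_j(x_j)=1$. Put
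$$
\Phi:=\max\Big\{\mu K_G,\ \sum_j\tau_jy_j+\frac{1-\sum_j\tau_j}d\Big\}.
$$
Then $\Phi\ge\min\{\psi(w_j),1/d\}$ on $B_j$, and $\Phi\ge1/d$ outside $\bigcup B_j$. The first inequality of \thetag{11} follows from the semicontinuity of $\psi$. The second follows from $\Phi(x_j)\le y_j+1/j$.

Choose $q_m>1$ with $q:=\prod_{m\ge1}q_m<\mu$. Put $p_0:=1/q$ and $p_m:=q_mp_{m-1}$, so that $p_m$ increases to $1$. Choose a family of open sets $V_m\Subset G$, locally finite in $G$, and continuous functions $\chi_m:G\to[0,1]$ with compact supports in $V_m$, such that the sets $\{\chi_m=1\}$ cover $G$.

We construct domains $G=G_0\supset G_1\supset\dots\supset X$. Each $G_m$ arises from $G_{m-1}$ by deleting finitely many disjoint closed discs lying in $V_m\cap G_{m-1}$, and
$$
\align
K_{G_m}&\le p_m\Phi\quad\text{on }X,\tag12\\
K_{G_m}&\ge q_m^{-1}p_{m-1}\Phi\quad\text{on }G_m\cap\{\chi_m=1\},\tag13\\
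K_{G_m}&\le q_mK_{G_{m-1}}\quad\text{on }G_m\setminus V_m.\tag14
\endalign
$$
For $m=0$ only \thetag{12} is required, and it holds because $q<\mu$. Given $G_{m-1}$, let
$$
\phi_m:=\chi_m\,(p_{m-1}\Phi-K_{G_{m-1}})^+\quad\text{on }G_{m-1}.
$$
Comparison with the exterior of a disc shows that $K_{G_{m-1}}$ tends to infinity at the finitely many circles already present, while $\Phi$ is bounded near them. So $\phi_m$ has compact support in some open set $U\Subset V_m\cap G_{m-1}$. Apply Lemma 10 to $G_{m-1}$, $X$, $U$, $\phi_m$ and $q_m$, and call the result $G_m$. The function $K_{G_{m-1}}+\phi_m$ is at most $p_{m-1}\Phi$ on $X$, is at least $p_{m-1}\Phi$ where $\chi_m=1$, and equals $K_{G_{m-1}}$ outside $V_m$. This gives \thetag{12}--\thetag{14}.

Let $D:=\bigcap G_m$. The deleted discs are disjoint, compact in $G$, and form a locally finite family. Hence $D$ is a domain, and $\partial D$ consists of $\partial G$ and the circles. On the circles $\kappa_D=\infty$.

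Each set $\{\chi_m=1\}$ is compact, $K_D\ge K_{G_m}$, and $q_m^{-1}p_{m-1}\to1$. So \thetag{13} gives
$$
\liminf_{D\owns z\to\partial G}\frac{K_D(z)}{\Phi(z)}\ge1.\tag15
$$
Now let $f\in L_h^2(G_l)$ and $m\ge l$. By \thetag{12}, $|f|^2\le\Phi\|f\|_{G_m}^2$ on $X$. By \thetag{14}, outside $V_1\cup\dots\cup V_m$ we have
$$
|f|^2\le qK_G\|f\|_{G_m}^2\le\frac q\mu\Phi\|f\|_{G_m}^2.
$$
We use \thetag{15} and then let $m\to\infty$. Since $\|f\|_{G_m}\to\|f\|_D$, we obtain
$$
|f|^2\le\Phi\|f\|_D^2\ \text{ on }X,\qquad
\limsup_{D\owns z\to\partial G}\frac{|f(z)|^2}{K_D(z)}\le\frac q\mu\|f\|_D^2.\tag16
$$
By Lemma 2 such functions $f$ are dense in $L_h^2(D)$, so \thetag{16} holds for all $f\in L_h^2(D)$.

The first part of \thetag{16} says that $K_D\le\Phi$ on $X$. Together with \thetag{11} and \thetag{15}, it gives $\kappa_D=\psi$ on $\partial G$. Along a sequence tending to a point of one of the circles, $|f|^2/K_D\to0$ by Lemma 2. Since $q/\mu<1$, this and the second part of \thetag{16} prove \thetag{S}.
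\qed
\enddemo

\subheading{Remark 13} Take $G=E\setminus\{0\}$, so that $\kappa_G(0)=1/\pi$. This domain is incomplete, and once a disc has been deleted we have $K_D\ge1/\lambda_2(D)>1/\pi$. So Theorem 11 is false for $\mu=1$.

For the same $G$, let $\omega$ be any positive increasing function on $(0,1]$. By the last assertion of Lemma 10, we may require that the radii used in the $m$-th step satisfy $\sum1/(-\log r)\le2^{-m}\omega(\dist(0,V_m))$. By subadditivity, the resulting Bergman complete domain has $c(0,\delta)\le\omega(\delta)$ for all $\delta\le\frac14$. Thus completeness at $w$ implies no prescribed lower bound for the capacities $\cp(\bar\triangle(w,\delta)\setminus D)$. In particular, the triangle cannot be omitted from Corollary 6.

\Refs
\widestnumber\key{Pfl-Zwo~2}

\ref\key Ada-Hed\by D. R. Adams, L. I. Hedberg\book Function Spaces and Potential Theory\publ Springer\yr1996\endref

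\ref\key B\l o\by Z. B\l ocki\paper The Bergman metric and the pluricomplex Green function\jour Trans. Amer. Math. Soc.\vol357\yr2005\pages2613--2625\endref

\ref\key B\l o-Zwo\by Z. B\l ocki, W. Zwonek\paper One dimensional estimates for the Bergman kernel and logarithmic capacity\jour Proc. Amer. Math. Soc.\vol146\yr2018\pages2489--2495\endref

\ref\key Chen~1\by B.-Y. Chen\paper A remark on the Bergman completeness\jour Complex Variables\vol42\yr2000\pages11--15\endref

\ref\key Chen~2\by B.-Y. Chen\paper Capacities, Green function and Bergman functions\paperinfo arXiv:2102.12650\endref

\ref\key Cio-Mur\by D. Cioranescu, F. Murat\paper A strange term coming from nowhere\inbook Topics in the Mathematical Modelling of Composite Materials\publ Birkh\"auser\yr1997\pages45--93\endref

\ref\key Hed\by L. I. Hedberg\paper Bounded point evaluations and capacity\jour J. Funct. Anal.\vol10\yr1972\pages269--280\endref

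\ref\key Jar-Pfl\by M. Jarnicki, P. Pflug\book Invariant Distances and Metrics in Complex Analysis\publ de Gruyter\yr1993\endref

\ref\key Juc\by P. Jucha\paper Bergman completeness of Zalcman type domains\jour Studia Math.\vol163\yr2004\pages71--83\endref

\ref\key Kob\by S. Kobayashi\paper Geometry of bounded domains\jour Trans. Amer. Math. Soc.\vol92\yr1959\pages267--290\endref

\ref\key Nik\by N. Nikolov\paper The completeness of the Bergman distance of planar domains has a local character\jour Complex Variables\vol48\yr2003\pages705--709\endref

\ref\key Ohs\by T. Ohsawa\paper On the Bergman kernel of hyperconvex domains\jour Nagoya Math. J.\vol129\yr1993\pages43--52\endref

\ref\key Pfl-Zwo~1\by P. Pflug, W. Zwonek\paper $L_h^2$-domains of holomorphy and the Bergman kernel\jour Studia Math.\vol151\yr2002\pages99--108\endref

\ref\key Pfl-Zwo~2\by P. Pflug, W. Zwonek\paper Logarithmic capacity and Bergman functions\jour Arch. Math.\vol80\yr2003\pages536--552\endref

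\ref\key Ran\by T. Ransford\book Potential Theory in the Complex Plane\publ Cambridge University Press\yr1995\endref

\ref\key Wang\by X. Wang\paper Bergman completeness is not a quasi-conformal invariant\paperinfo arXiv:1107.5624\endref

\ref\key Zhe\by Z. Zheng\paper Bergman functions on weakly uniformly perfect domains II\paperinfo arXiv:2607.14980\endref

\ref\key Zwo~1\by W. Zwonek\paper An example concerning Bergman completeness\jour Nagoya Math. J.\vol164\yr2001\pages89--101\endref

\ref\key Zwo~2\by W. Zwonek\paper Wiener's type criterion for Bergman exhaustiveness\jour Bull. Polish Acad. Sci. Math.\vol50\yr2002\pages297--311\endref

\endRefs
\enddocument
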